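\documentclass{article}
\usepackage{amsmath,amssymb,bm}

\newtheorem{fact}{Fact}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newenvironment{proof}{{\noindent\it Proof}\quad}{\hfill $\square$\par\medskip}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbb G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Complementary Sequences over QAM and Other Finite Constellations Have Vanishing Code Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
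The known constructions of Golay complementary pairs (GCPs) and of complementary sets of bounded size give codes whose rate tends to zero as the length $L$ grows. We prove that no construction can avoid this. The number of all GCPs of length $L$ over $4^q$-ary quadrature amplitude modulation (QAM) is at most $\exp(O((4^qL)^{4/5}\log 2L))$. For every finite constellation and every fixed $r$, the number of complementary sets of size $r$ is at most $\exp(O(L^{1-\delta}))$ for some $\delta>0$. A positive rate requires sets of size $\Omega(\log L/\log\log L)$, which is within a factor of order $\log\log L$ of the typical peak-to-mean envelope power ratio (PMEPR) of an uncoded signal. The conclusion is stable: the rate still vanishes if the correlation sums have average magnitude $o(\sqrt L)$, and the order $\sqrt L$ is best possible. Moreover, over any fixed constellation, all codes whose PMEPR tends to $1$, or whose merit factors tend to infinity, have vanishing rate. The results follow from a bound on the number of solutions of a quadratic equation in polynomials with Gaussian integer coefficients.
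\end{abstract}

\section{Introduction}

Two sequences form a Golay complementary pair (GCP) \cite{Golay} when their aperiodic autocorrelations cancel at every nonzero shift, and each of them is then a Golay complementary sequence (GCS). Complementary sets \cite{Tseng} are defined in the same way with $r$ sequences in place of two. In an orthogonal frequency-division multiplexing (OFDM) system with phase-shift keying (PSK), a member of such a set has peak-to-mean envelope power ratio (PMEPR) at most $r$ \cite{Popovic,Paterson}. A typical uncoded word of length $L$ has PMEPR about $\log L$ \cite{SH1}.

Davis and Jedwab \cite{DJ} turned this property into a coding scheme. Their standard GCSs of length $L=2^m$ carry only $O(m\log m)$ bits, and much subsequent work has aimed at a higher rate. One approach looks for further pairs over PSK \cite{FJP,XuWang}. A second allows larger sets \cite{Paterson,Schmidt07} or near-complementary pairs \cite{Schmidt06}. A third passes to quadrature amplitude modulation (QAM) \cite{Chong,Li,Liu,BS}. In this direction, Wang, Xue and Gong \cite{WXG} combined standard GCSs with offsets determined by the factorizations of $q$ to obtain new GCSs over $4^q$-QAM. They asked for para-unitary (PU) matrices that give significantly more sequences, and extended their method in \cite{XWG}. In all these constructions the rate tends to zero when the constellation and the set size are fixed. See \cite{WWM} for a discussion of this code rate problem.

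Much less is known in the converse direction. Some lengths are excluded for binary pairs \cite{EKS}. Binary and quaternary pairs have been enumerated for small lengths \cite{BF,Bright}, and the PSK Golay arrays of size $2\times\cdots\times2$ have been classified \cite{XW}. These results leave room for exponentially many pairs of an undiscovered kind, and we know of no earlier upper bound of the form $e^{o(L)}$, even for binary GCPs. A bounded PMEPR is not in itself an obstruction, since Sharif and Hassibi \cite{SH2} found codes of positive rate with constant PMEPR. The general converse of Paterson and Tarokh \cite{PT} concerns the trade-off among peak power, rate and minimum distance.

In this paper, we show that the code rate problem for complementary sequences has a negative answer. There are at most $\exp(O(L^{4/5}\log L))$ GCPs of length $L\ge2$ over any fixed QAM constellation. A bound with a power saving in the exponent holds for every finite constellation and every fixed set size. No algebraic structure is assumed, and $L$ is arbitrary. The rate still vanishes for pairs over QAM constellations with $o(L^{1/4})$ points, for sets of size up to a constant times $\log L/\log\log L$, and for near-complementary sets. The same method applies to single sequences. Binary sequences with PMEPR tending to $1$ and unbounded merit factor were obtained in the recent preprint \cite{OpenAI}; we show that such sequences cannot form a code of positive rate.

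Our method treats complementarity as one quadratic equation over a polynomial ring. We show that every large set of short integer vectors contains a \emph{cluster}, which is a subset whose differences span a subspace of low arithmetic complexity. We then show that clusters generate few modules over the power series ring. Finally, we use this short list of modules to divide the solutions into few classes, none of which contains a cluster. The first step uses the rounding idea of Babai's nearest-plane algorithm \cite{Babai}, and its statement is in the spirit of the reverse Minkowski theorem \cite{RS}. The principle that an accurately predicted integer is determined also appears in the study of stationary processes \cite{BSW}. The second step is an arithmetic counterpart of the Levinson recursion and of the degree-one factorization of PU matrices \cite{Vaid}. The proofs do not depend on these results.

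The paper is arranged as follows. Section 2 gives definitions and standard facts. Section 3 states the main results in Theorems \ref{main1}--\ref{main3}, and Section 4 derives their consequences for codes. The three steps of the proof occupy Sections 5, 6 and 7. Section 8 contains concluding remarks.

\section{Preliminaries}

We fix the following notation.
\begin{itemize}
\item $q,r,L,d$ are positive integers, and $\log$ is the natural logarithm.
\item $i=\sqrt{-1}$, and $\G=\Z[i]$ is the ring of Gaussian integers.
\item $\|\cdot\|$ is the Euclidean norm. For a polynomial, or a vector of polynomials, it is the norm of the list of all coefficients.
\item The constant in $O(\cdot)$ is absolute, except for dependence shown by subscripts or stated in the text.
\item $\psi(u)=u\log(e+e/u)$ for $u>0$, and $\psi(0)=0$.
\end{itemize}

\subsection{Complementary Sets}

A sequence $F=(F(0),\dots,F(L-1))$ is identified with the polynomial $\sum_yF(y)z^y$, and we put $F^*=\sum_y\overline{F(y)}z^{L-1-y}$. Its \emph{aperiodic autocorrelation} is
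\[
C_F(\tau)=\sum_yF(y+\tau)\overline{F(y)}\qquad(|\tau|<L),
\]
where entries outside the range $0\le y<L$ are zero. For an $r$-tuple $\bm F=(F_1,\dots,F_r)$ of sequences of length $L$, let $C_{\bm F}=\sum_jC_{F_j}$. Then
\begin{equation}\label{gen}
\sum_{j=1}^rF_jF_j^*=\sum_{|\tau|<L}C_{\bm F}(\tau)z^{L-1+\tau}.
\end{equation}
The \emph{energy} of $\bm F$ is $C_{\bm F}(0)=\|\bm F\|^2$. We call $\bm F$ a \emph{complementary set} of size $r$ if $C_{\bm F}(\tau)=0$ for all $\tau\neq0$. Complementary sets are always counted as ordered tuples, and a GCP is the case $r=2$.

\subsection{Constellations and Codes}

A \emph{constellation} is a finite set $\cA\subset\C$ with at least two points. Rotation and scaling do not affect complementarity. As in \cite{Li,WXG}, we therefore take $4^q$-QAM to be the set of sums $\sum_{p=0}^{q-1}2^{q-1-p}i^{a_p}$ with $a_p\in\Z_4$. Its points are Gaussian integers of modulus less than $2^q$. The case $q=1$ is quaternary PSK, which contains the binary alphabet $\{1,-1\}$.

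A \emph{code} is a nonempty set $\cC\subset\cA^L$. Its \emph{rate} is $L^{-1}\log_2|\cC|$ bits per subcarrier. Its PMEPR is
\[
\frac1{P_{\rm av}}\max_{F\in\cC}\max_{|z|=1}\Big|\sum_yF(y)z^y\Big|^2,
\qquad P_{\rm av}=\frac1{|\cC|}\sum_{F\in\cC}\|F\|^2 .
\]
The \emph{merit factor} of a nonzero sequence $F$ is $C_F(0)^2/\sum_{\tau\ne0}|C_F(\tau)|^2$.

\subsection{Lattices and Modules}

The function $\psi$ is increasing, satisfies $\psi(u)\ge u$, and tends to $0$ as $u\to0$. For $a\ge1$ we have
\begin{equation}\label{psi}
\psi(au)\le a\psi(u),\qquad \psi(u/a)\le\frac{1+\log a}{a}\,\psi(u).
\end{equation}

\begin{lemma}\label{ball}
Let $T>0$. At most $\exp(2n\psi(T/n))$ vectors $w\in\Z^n$ satisfy $\sum_j|w_j|\le T$. At most $\exp(4n\psi(T/n))$ vectors $w\in\G^n$ satisfy $\|w\|^2\le T$.
\end{lemma}
\begin{proof}
For $0<\theta<1$, the first number is at most
\[
\theta^{-T}\sum_{w\in\Z^n}\theta^{\sum_j|w_j|}=\theta^{-T}\Big(\frac{1+\theta}{1-\theta}\Big)^n.
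\]
For $\theta=T/(T+2n)$ this is at most $(1+2n/T)^Te^T=\exp(2n\psi(T/(2n)))$. The second assertion follows from the first in dimension $2n$, since $|a|\le a^2$ for $a\in\Z$.
\end{proof}

We regard a complex Euclidean space of dimension $k$ as a real space of dimension $2k$. The next fact is elementary geometry of numbers \cite{Cassels}. Its second part follows by packing balls of radius $\eta/2$.

\begin{fact}\label{lat}
Let $\Gamma$ be a full lattice in $\C^k$.
\begin{itemize}
\item[(1)] If $\Gamma\cap K$ is a full lattice in a subspace $K$, then the orthogonal projection of $\Gamma$ to $K^\perp$ is a full lattice in $K^\perp$. Its covolume is the covolume of $\Gamma$ divided by that of $\Gamma\cap K$.
\item[(2)] If all nonzero vectors of $\Gamma$ have norm at least $\eta$, then $\Gamma$ has covolume at least $(\pi\eta^2/4)^k/k!$, and a ball of radius $b$ contains at most $(1+2b/\eta)^{2k}$ points of $\Gamma$.
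\end{itemize}
\end{fact}

Let $\cR=\C[[z]]$ be the ring of formal power series, and let $\C((z))$ be its fraction field. Since $\cR$ is a local principal ideal domain, Nakayama's lemma gives the following.

\begin{fact}\label{nak}
Every finite subset of $\C((z))^D$ has a subset of at most $D$ elements that generates the same $\cR$-module.
\end{fact}

\section{Main Results}

In this section, we state one bound for exactly complementary sets and two bounds that allow errors in the correlation.

\subsection{The Number of Complementary Sets}

\begin{theorem}\label{main1}
The number of complementary sets of size $r$ and length $L$ is at most
\begin{itemize}
\item[(a)] $\exp\big(O\big(rL\,\psi\big((4^qrL)^{2r/(2r+1)}/L\big)\big)\big)$ over $4^q$-QAM;
\item[(b)] $\exp\big(O\big(hr^2L\,\psi\big(L^{-1/(2hr+1)}\big)\big)\big)$ over any constellation with $h$ points.
\end{itemize}
In particular, the number of GCPs of length $L$ over $4^q$-QAM is at most
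\[
\exp\big(O\big((4^qL)^{4/5}\log 2L\big)\big).
\]
\end{theorem}

The proof is given in Subsection 7.3.

\begin{example}
Over the binary alphabet, $16$-QAM or $64$-QAM, the logarithm of the number of GCPs is $O(L^{4/5}\log 2L)$. For sets of size $4$ it is $O(L^{8/9}\log 2L)$. Complementary arrays of a given shape with $L$ entries project injectively to complementary sequences of length $L$ \cite{FJP}, so they obey the same bounds. Each row of a PU matrix is a complementary set. Hence the first bound also holds for the $2\times2$ PU matrices whose entries are sequences of length $L$ over these constellations.
\end{example}

\begin{example}
Let $L=2^kL_0$. Start from any binary pair of length $L_0$, and apply the concatenation rule $(F,G)\mapsto(F|G,\,F|{-G})$ exactly $k$ times. This gives $2^{2L_0}$ pairs whose correlation sums vanish for $|\tau|\ge L/2^k$. Thus exponentially many pairs can satisfy all but an arbitrarily small fixed fraction of the defining equations.
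\end{example}

\subsection{Sequences with Approximately Prescribed Correlation}

In the next two theorems, $c=(c(\tau))_{|\tau|<L}$ is an arbitrary complex vector. The bounds do not depend on $c$.

\begin{theorem}\label{main2}
Let $N\ge1$, $\eps\ge0$ and $\sigma=\max\{N^{-1/(2r+1)},\eps^{1/(2r+2)}\}$. The number of $r$-tuples $\bm F$ of sequences of length $L$ over $\G$ such that
\[
\|\bm F\|^2\le N\quad\text{and}\quad\sum_{|\tau|<L}|C_{\bm F}(\tau)-c(\tau)|^2\le\eps N^2
\]
is at most $\exp\big(O(rL\,\psi(\sigma N/L))\big)$.
\end{theorem}

\begin{theorem}\label{main3}
Let $\cA$ be a constellation with $h$ points, let $\eps\ge0$, and put $\delta=1/((4h^2+1)(2hr+3))$. The number of $r$-tuples $\bm F$ of sequences of length $L$ over $\cA$ such that
\[
\sum_{|\tau|<L}|C_{\bm F}(\tau)-c(\tau)|^2\le\eps L^2
\]
is at most $\exp\big(O_{\cA,r}(L(\eps+1/L)^\delta)\big)$.
\end{theorem}

Theorem \ref{main2} is proved in Subsection 7.3, and Theorem \ref{main3} in Appendix A.

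\section{Enumerations and Code Rates}

Table \ref{tab} compares Theorem \ref{main1} with the enumerations based on offsets, where the number of offsets is polynomial in $m$ for each fixed $q$.

\begin{table}[ht]
\centering
\caption{GCSs of length $2^m$ over $4^q$-QAM for fixed $q$}\label{tab}
\begin{tabular}{|l|c|}\hline
 & Logarithm of the number\\\hline
The generalized cases I--V \cite{Li,Liu} & $m\log m+O_q(m)$\\\hline
The constructions in \cite{WXG} & $m\log m+O_q(m)$\\\hline
All GCSs, by Theorem \ref{main1} & $O_q(m\,2^{4m/5})$\\\hline
All sequences & $2^m\log 4^q$\\\hline
\end{tabular}
\end{table}

\subsection{Codes from Complementary Sets}

\begin{corollary}\label{rate}
Consider codes of length $L\to\infty$ in which every word belongs to a complementary set of size at most $r$ over the constellation of the code. Fix $0<\kappa<1/4$. The rate tends to zero in each of the following cases:
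\begin{itemize}
\item[(1)] the constellation is $4^q$-QAM, $r$ is fixed, and $4^q=o(L^{1/(2r)})$;
\item[(2)] the constellation is $4^q$-QAM, $q$ is fixed, and $r\le(\frac14-\kappa)\frac{\log L}{\log\log L}$;
\item[(3)] the constellation has a fixed number $h$ of points, and $r\le(\frac14-\kappa)\frac{\log L}{h\log\log L}$.
\end{itemize}
\end{corollary}
\begin{proof}
Each word is the first member of some ordered complementary set. The bounds in Theorem \ref{main1} increase with the set size, so summing over the sizes costs only a factor $r$. In case (1), the argument of $\psi$ in Theorem \ref{main1}(a) tends to zero. In cases (2) and (3), Theorem \ref{main1} and (\ref{psi}) bound the rate by a constant times $r^2\psi(1/v)$, where $v=L^{1/(2r+1)}$ and $v=L^{1/(2hr+1)}$, respectively. For large $L$ we have $r\le\log L$ and $v\ge(\log L)^{2+\kappa}$, so this tends to zero.
\end{proof}

\subsection{Near-Complementary Sets and Nearly Constant Envelopes}

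The envelope power of each member of $\bm F$ is at most $\sum_\tau|C_{\bm F}(\tau)|$. The near-complementary pairs of \cite{Schmidt06} obtain a bounded PMEPR by keeping this sum $O(L)$. A much weaker condition already forces the rate to vanish.

\begin{proposition}\label{near}
Let $\cA,r,\delta$ be as in Theorem \ref{main3}, and let $\mu\ge0$. The number of $r$-tuples over $\cA$ with $\sum_{\tau\ne0}|C_{\bm F}(\tau)|\le\mu L^{3/2}$ is at most $\exp\big(O_{\cA,r}(L(\mu+L^{-1/2})^\delta)\big)$.
\end{proposition}
\begin{proof}
Constants may depend on $\cA$ and $r$. Put $\nu=\mu+L^{-1/2}$; we may assume $\nu\le1$. Including $\tau=0$, we have $\sum_\tau|C_{\bm F}(\tau)|=O(\nu L^{3/2})$. Obtain $w(\tau)\in\G$ by rounding the real and imaginary parts of $C_{\bm F}(\tau)/\sqrt L$ toward zero. By Lemma \ref{ball}, there are at most $\exp(O(L\psi(\nu)))$ possible vectors $w$. The error $|C_{\bm F}(\tau)-\sqrt Lw(\tau)|$ is at most both $\sqrt{2L}$ and $|C_{\bm F}(\tau)|$. Hence the sum of the squared errors is $O(\nu L^2)$. Apply Theorem \ref{main3} with $c=\sqrt Lw$ for each $w$, and use $\psi(\nu)=O(\nu^\delta)$.
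\end{proof}

The scale $L^{3/2}$ is best possible. For a uniformly random binary $r$-tuple and $\tau\ne0$, the mean of $C_{\bm F}(\tau)^2$ is $r(L-|\tau|)$. Thus at least half of all binary tuples satisfy the condition with $\mu=4\sqrt r$.

\begin{proposition}\label{flat}
Let $0<\eps\le1$. Suppose that a code of length $L$ has PMEPR at most $1+\eps$, or that all its words have merit factor at least $1/\eps$. Over $4^q$-QAM, its rate is
\[
O_q\big(\psi(\eps^{1/4}+L^{-1/3})\big).
\]
Over any constellation $\cA$, its rate is $O_{\cA}((\eps+1/L)^\delta)$, with $\delta$ as in Theorem \ref{main3} for $r=1$.
\end{proposition}
\begin{proof}
Let $N=L\max_{\alpha\in\cA}|\alpha|^2$. We claim that at least half of the words satisfy $\sum_{\tau\ne0}|C_F(\tau)|^2\le2\eps N^2$. This is immediate under the merit factor hypothesis. Under the PMEPR hypothesis, the numbers $\Delta_F=(1+\eps)P_{\rm av}-\|F\|^2$ are nonnegative and have mean $\eps P_{\rm av}$. At least half of them are therefore at most $2\eps N$. By Parseval's identity, $\sum_\tau|C_F(\tau)|^2$ is the mean of $|F|^4$ on the unit circle, which is at most $(1+\eps)P_{\rm av}\|F\|^2$. Subtracting $\|F\|^4$ gives $\sum_{\tau\ne0}|C_F(\tau)|^2\le\Delta_F\|F\|^2$, and the claim follows.

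The energy takes at most $(L+1)^{|\cA|}$ values. For each value, apply Theorem \ref{main2} or Theorem \ref{main3} with $r=1$, with $c(0)$ equal to this value, and with $c(\tau)=0$ for $\tau\ne0$.
\end{proof}

\subsection{The Dependence on the Set Size}

For $\eps=0$, Theorem \ref{main2} gives the exponent $N^{1-1/(2r+1)}$, up to a factor $r$ and a logarithm. In the generality of that theorem, the saving $1/(2r+1)$ has the correct order.

\begin{proposition}\label{sharp}
Let $r\ge3$, $N^{1-2/r}\ge18r$ and $L\ge N/r$. For some $c$, at least $2^{N^{1-2/r}/18}$ $r$-tuples of sequences of length $L$ over $\G$ satisfy $\|\bm F\|^2\le N$ and $C_{\bm F}=c$.
\end{proposition}
\begin{proof}
Put $H=\lceil(3N)^{1/r}\rceil$ and $k=\lfloor N/(2rH^2)\rfloor$. Then $H^2\le9N^{2/r}$, so $N^{1-2/r}/(36r)\le k\le L$. Consider the tuples supported on the first $k$ positions whose entries have real and imaginary parts in $[-H,H]$. They have energy at most $N$, and their number is $(2H+1)^{2rk}\ge2^{2rk}(3N)^{2k}$. Each correlation vector is determined by $k$ Gaussian integers of modulus at most $N$, so there are at most $(3N)^{2k}$ such vectors. One of them occurs at least $2^{2rk}$ times.
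\end{proof}

For $N=rL$ and $r=\lceil3\log L/\log\log L\rceil$, this gives at least $2^{L/18}$ tuples when $L$ is large. So the range of $r$ in Corollary \ref{rate} is, up to a constant factor, the largest obtainable from a bound that uses only the energy and is uniform in $c$.

\section{Quadratic Equations and Clusters}

In this section, we state the counting theorem behind all our results and carry out the first step of its proof.

\subsection{A General Counting Theorem}

By (\ref{gen}), the correlation of $\bm F$ is a quadratic form in the $2r$ polynomials $F_j,F_j^*$. Here a \emph{quadratic form} $Q$ is a homogeneous polynomial of degree two in $d$ variables with complex coefficients, with no conjugation. For $x\in\C[z]^d$, the value $Q(x)$ is a polynomial in $z$.

\begin{theorem}\label{quad}
Let $Q$ be a quadratic form in $d$ variables, $N\ge1$ and $\eps\ge0$. Let $\cX$ be a nonempty set of vectors $x\in\G[z]^d$ of degree less than $L$ with $\|x\|^2\le N$. Suppose that all distinct $x,x'\in\cX$ satisfy
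\begin{itemize}
\item[(Q1)] $Q(x-x')\ne0$;
\item[(Q2)] $Q(x)-Q(x')\in\G[z]$ and $\|Q(x)-Q(x')\|^2\le\eps N^2$.
\end{itemize}
Then, with $\sigma=\max\{N^{-1/(d+1)},\eps^{1/(d+2)}\}$,
\[
\log|\cX|=O\big(dL\,\psi(\sigma N/L)\big).
\]
\end{theorem}

The proof is completed in Subsection 7.2. The bound does not depend on the coefficients of $Q$, which is essential for Theorem \ref{main3}.

We use the following setting until the end of Subsection 7.2. It has one extra coordinate, which will record the value of $Q$.
\begin{itemize}
\item $D=d+1$ and $n=2DL$. The real parameters $\eta,\rho$ satisfy $0<\eta\le\min\{1,\rho\}$.
\item $\cH=\C[z]^D$ carries the Hermitian inner product of coefficient lists, linear in the first argument. The orthogonal projection onto a finite-dimensional subspace $V$ is $\Pi_V$.
\item $e_0,\dots,e_{D-1}$ are the constant unit vectors, and $e_{t+D}=ze_t$. The span of $e_0,\dots,e_{t-1}$ is $\cH_t$. Thus $\cH_n$ consists of the vectors of degree less than $2L$.
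\item $Sv=(v(z)-v(0))/z$ is the backward shift. It satisfies $\|Sv\|\le\|v\|$ and $\langle Sv,y\rangle=\langle v,zy\rangle$.
\item $\Lambda=\G[z]^d\times\rho\,\G[z]$ and $\Lambda'=\G[z]^d\times\rho^{-1}\G[z]$. Both are stable under $z$ and $S$, and $\langle x,v\rangle\in\G$ for $x\in\Lambda'$ and $v\in\Lambda$.
\end{itemize}

\subsection{Sets without Clusters}

\begin{definition}[Cluster]
For $\cY\subset\Lambda'\cap\cH_n$, let $V(\cY)$ be the complex span of the differences of elements of $\cY$. We call $\cY$ a \emph{cluster} if $|\cY|\ge2$ and, for every $v\in\Lambda$, the projection $\Pi_{V(\cY)}v$ is either zero or of norm at least $\eta$.
\end{definition}

\begin{example}
If $V(\cY)$ is spanned by a nonempty set of the vectors $e_t$, then $\cY$ is a cluster. If $\rho=1$ and the coefficients of $x-x'$ have greatest common divisor $1$ in $\G$, then $\{x,x'\}$ is a cluster exactly when $\|x-x'\|\le1/\eta$.
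\end{example}

On a set that is not a cluster, some integer-valued linear function is nonconstant but varies slowly. Its value can therefore be predicted with a small error.

\begin{theorem}\label{free}
Suppose that $\cZ\subset\Lambda'\cap\cH_n$ contains no cluster, and that $\|x\|^2\le E$ for all $x\in\cZ$, where $E>0$. Then $|\cZ|\le\exp\big(4n\psi(4\eta^2E/n)\big)$.
\end{theorem}
\begin{proof}
For each $\cY\subset\cZ$ with $|\cY|\ge2$, fix $v(\cY)\in\Lambda$ with $0<\|\Pi_{V(\cY)}v(\cY)\|<\eta$. Given $x\in\cZ$, start with $\cY_0=\cZ$. As long as $|\cY_j|\ge2$, put
\[
v_j=v(\cY_j),\quad p_j=\Pi_{V(\cY_j)}v_j,\quad
\cY_{j+1}=\{y\in\cY_j:\langle y,v_j\rangle=\langle x,v_j\rangle\}.
\]
For $y,y'\in\cY_{j+1}$ we have $\langle y-y',p_j\rangle=\langle y-y',v_j\rangle=0$. Hence $V(\cY_{j+1})\perp p_j$, and the $p_j$ are pairwise orthogonal nonzero vectors in $\cH_n$. The process therefore stops after at most $n$ steps, with the set $\{x\}$.

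Since $v_j-p_j\perp V(\cY_j)$, the number $a_j=\langle y,v_j-p_j\rangle$ is the same for all $y\in\cY_j$. Let $[a_j]$ be a nearest Gaussian integer, with ties broken by a fixed rule, and set
\[
w_j=\langle x,v_j\rangle-[a_j]\in\G .
\]
The Gaussian integer $\langle x,v_j\rangle$ is at distance $|\langle x,p_j\rangle|$ from $a_j$, and $[a_j]$ is no farther. Thus $|w_j|\le2|\langle x,p_j\rangle|$. Bessel's inequality gives
\[
\sum_j|w_j|^2\le4\eta^2\sum_j\frac{|\langle x,p_j\rangle|^2}{\|p_j\|^2}\le4\eta^2E .
\]
Pad $(w_j)$ with zeros to obtain a vector in $\G^n$. For $x\ne x'$, the two processes agree until a step $j$ at which $\langle x,v_j\rangle\ne\langle x',v_j\rangle$. At that step they have the same $a_j$ and different $w_j$. So $x\mapsto w$ is injective, and Lemma \ref{ball} completes the proof.
\end{proof}

\section{Enumeration of Shift-Invariant Subspaces}

The spaces $V(\cY)$ themselves are too numerous to list. In this section, we show that few possibilities remain once all their shifts are included.

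\subsection{From Clusters to Admissible Subspaces}

\begin{definition}[Admissible subspace]
A complex subspace $K\subset\cH_n$ is \emph{admissible} if
\begin{itemize}
\item[(A1)] $K$ is spanned by vectors of $\Lambda$;
\item[(A2)] $SK\subset K$;
\item[(A3)] every $v\in\Lambda\setminus K$ is at distance at least $\eta$ from $K$.
\end{itemize}
\end{definition}

Condition (A1) says that $K$ is defined by linear equations over $\mathbb Q(i)$ in the coordinates given by the natural basis of $\Lambda$. Note also that every nonzero coefficient of a vector in $\Lambda$ has modulus at least $\eta$. Hence every $\cH_t$ satisfies (A3).

To a cluster $\cY$ we attach the $\cR$-module
\begin{equation}\label{module}
M(\cY)=\cR\,V(\cY)+z^{2L}\cR^D\subset\cR^D,
\end{equation}
where $\cR\,V(\cY)$ is the module generated by $V(\cY)$.

\begin{lemma}\label{adm}
For a cluster $\cY$, the orthogonal complement $K$ of $M(\cY)\cap\cH_n$ in $\cH_n$ is admissible, and it determines $M(\cY)$.
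\end{lemma}
\begin{proof}
Write $V=V(\cY)$ and $M=M(\cY)$. Since $M=(M\cap\cH_n)+z^{2L}\cR^D$, the space $K$ determines $M$. The space $M\cap\cH_n$ is spanned by the truncations modulo $z^{2L}$ of the vectors $z^j(y-y')\in\Lambda'$, for $j\ge0$ and $y,y'\in\cY$. This gives (A1), and shows that
\[
K=\{u\in\cH_n: S^ju\perp V\text{ for all }j\ge0\},
\]
which gives (A2). Let $v\in\Lambda\setminus K$. If $v\notin\cH_n$, its distance from $K$ is at least $\eta$. Otherwise $\Pi_VS^jv\ne0$ for some $j$. As $S^jv\in\Lambda$ and $\cY$ is a cluster, every $u\in K$ satisfies
\[
\|v-u\|\ge\|\Pi_VS^j(v-u)\|=\|\Pi_VS^jv\|\ge\eta .
\]
This proves (A3).
\end{proof}

\subsection{The Number of Admissible Subspaces}

\begin{theorem}\label{count}
Put $T=4\rho^2(D/\eta^2)^D$. The number $W$ of admissible subspaces satisfies
\[
\log W\le D\log(2L+1)+(2D+2)\,n\,\psi(T/n).
\]
\end{theorem}

The point is that $T$ does not depend on $L$. We construct an orthogonal basis of $K$ in which all but at most $T$ vectors are determined by their predecessors.

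\medskip
\begin{proof}
For a finite-dimensional subspace $K$ spanned by vectors of $\Lambda$, let $\vol(K)$ be the covolume of $\Lambda\cap K$ in $K$, with $\vol(\{0\})=1$.

Let $K$ be admissible and put $K_t=K\cap\cH_t$ for $0\le t\le n$. Each of (A1)--(A3) is preserved by intersections, so every $K_t$ is admissible. Call $t\in\{0,\dots,n-1\}$ a \emph{jump} if $K_{t+1}\ne K_t$. At a jump, the projection of $\Lambda\cap K_{t+1}$ to the complex line $K_{t+1}\cap K_t^\perp$ is a lattice stable under multiplication by $i$. Since $\G$ is a principal ideal domain, this lattice is $\G u_t$ for a vector $u_t$, unique up to a factor in $\{\pm1,\pm i\}$. The vectors $u_{t'}$ for the jumps $t'<t$ span $K_t$.

\smallskip
\emph{Step 1: the vectors $u_t$ are short.} Define
\[
K_t^+=\{v\in\cH:Sv\in K_t\}=\cH_D\oplus zK_t .
\]
The lattice $\Lambda\cap K_t^+$ is the orthogonal sum of $\Lambda\cap\cH_D$ and $z(\Lambda\cap K_t)$. Hence $\vol(K_t^+)=\rho^2\vol(K_t)$. By (A2), $K_{t+1}\subset K_t^+$.

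Let $t$ be a jump. Fact \ref{lat}(1) gives $\vol(K_{t+1})=\|u_t\|^2\vol(K_t)$. So the projection of $\Lambda\cap K_t^+$ to $K_t^+\cap K_{t+1}^\perp$ has covolume $\rho^2/\|u_t\|^2$, in complex dimension $D-1=d$. By (A3) for $K_{t+1}$, its nonzero vectors have norm at least $\eta$. Fact \ref{lat}(2) and the inequality $d!\le(D/2)^d$ now give
\begin{equation}\label{short}
\|u_t\|^2\le\rho^2\,d!\Big(\frac4{\pi\eta^2}\Big)^d\le\rho^2\Big(\frac D{\eta^2}\Big)^d .
\end{equation}

\smallskip
\emph{Step 2: the vectors $u_t$ change slowly.} Let $t\ge D$ be a jump. Choose $v\in\Lambda\cap K_{t+1}$ with $v-u_t\in K_t$. The $e_t$-coordinate of $v$ is nonzero. Thus $Sv$ lies in $\Lambda\cap K_{t-D+1}$ and has nonzero $e_{t-D}$-coordinate. It follows that $t-D$ is a jump, and that $Sv\in\gamma u_{t-D}+K_{t-D}$ for some nonzero $\gamma\in\G$. Since $S(v-u_t)\in K_{t-D}$, we obtain
\[
\langle u_t,zu_{t-D}\rangle=\langle Su_t,u_{t-D}\rangle=\gamma\|u_{t-D}\|^2 .
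\]
Proceeding in increasing order of $t$, choose the unit factor of $u_t$ so that $\operatorname{Re}\gamma\ge1$. Then
\[
\|u_t-zu_{t-D}\|^2=\|u_t\|^2+(1-2\operatorname{Re}\gamma)\|u_{t-D}\|^2\le\|u_t\|^2-\|u_{t-D}\|^2 .
\]
The resulting inequality also holds for jumps $t<D$ if we put $u_{t-D}=0$. The jumps in each residue class modulo $D$ form an initial segment of that class, so the right sides telescope. By (\ref{short}),
\begin{equation}\label{slow}
\sum_{t\text{ a jump}}\|u_t-zu_{t-D}\|^2\le D\rho^2\Big(\frac D{\eta^2}\Big)^d=\frac{\eta^2T}4 .
\end{equation}

\smallskip
\emph{Step 3: the enumeration.} By Step 2, there are at most $(2L+1)^D$ possible sets of jumps. Put $s_t=\lfloor4\eta^{-2}\|u_t-zu_{t-D}\|^2\rfloor$ at a jump, and $s_t=0$ otherwise. By (\ref{slow}), $\sum_ts_t\le T$. Lemma \ref{ball} leaves at most $\exp(2n\psi(T/n))$ possibilities for $(s_t)$.

Fix the jumps and $(s_t)$, and choose the vectors $u_t$ in order. At a jump $t$, the earlier choices determine $K_t$, $K_t^+$ and $u_{t-D}$. The vector $u_t$ lies in the projection of $\Lambda\cap K_t^+$ to $K_t^+\cap K_t^\perp$. This is a known lattice in complex dimension $D$, with minimum distance at least $\eta$ by (A3) for $K_t$. Moreover, $u_t$ lies in the open ball of radius $\frac\eta2\sqrt{s_t+1}$ about $zu_{t-D}$.

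If $s_t=0$, there is at most one such vector. If $s_t\ge1$, Fact \ref{lat}(2) allows at most $(1+\sqrt{s_t+1})^{2D}\le e^{2Ds_t}$. The total number of choices is at most $e^{2DT}\le\exp(2Dn\psi(T/n))$. Multiplying the three bounds proves the theorem.
\end{proof}

\section{Separating the Clusters}

In this section, we use the quadratic equation to split the solutions into few sets without clusters, and then deduce Theorems \ref{main1} and \ref{main2}.

\subsection{Labels from Tangent Forms}

Assume the hypotheses of Theorem \ref{quad}, and put $\nu=\sigma N/L$. If $2D\sigma>1$, then $N/(dL)\le4\nu$. In this case Lemma \ref{ball} gives $\log|\cX|\le4dL\psi(4\nu)$, which proves the theorem. From now on we assume $2D\sigma\le1$, and choose
\begin{equation}\label{par}
\eta^2=2D\sigma,\qquad\rho^2=\max\{\eta^2,\eps N\}.
\end{equation}
Fix $x^\circ\in\cX$ and define
\[
\cZ=\big\{\big(x,\rho^{-1}(Q(x)-Q(x^\circ))\big):x\in\cX\big\}.
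\]
Then $|\cZ|=|\cX|$. By (Q2) and (\ref{par}), $\cZ\subset\Lambda'\cap\cH_n$, and its elements have squared norm at most $2N$.

Let $B$ be the symmetric bilinear form in $D$ variables with $B(y,y)=Q(y_1,\dots,y_d)$, and let $\lambda(y)=-\rho y_D$. We extend both by $\C((z))$-linearity. The function $B(x,x)+\lambda(x)$ has the constant value $Q(x^\circ)$ on $\cZ$. For $x\in\cZ$, define the \emph{tangent form}
\[
\ell_x(y)=2B(x,y)+\lambda(y).
\]
For all $x,x'\in\cZ$ we then have
\begin{equation}\label{tan}
\ell_x(x'-x)=-B(x'-x,x'-x),\qquad \ell_x(y)-\ell_{x'}(y)=2B(x-x',y).
\end{equation}

Let $\cY\subset\cZ$ be a cluster and $M=M(\cY)$. Let $\beta(M)$ be the least order of vanishing at $z=0$ of the series $B(y,y')$ with $y,y'\in M$. For distinct $x,x'\in\cY$, condition (Q1) says that $B(x-x',x-x')$ is a nonzero polynomial, and its degree is at most $2L-2$. Hence $\beta(M)\le2L-2$. Put $\widehat M=z^{-\beta(M)}M$.

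\begin{lemma}\label{sep}
With this notation:
\begin{itemize}
\item[(1)] $\ell_x(\widehat M)\subset\cR$ for every $x\in\cY$;
\item[(2)] there are $x,x'\in\cY$ with $(\ell_x-\ell_{x'})(\widehat M)\not\subset z\cR$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $\beta=\beta(M)$. For fixed $x\in\cY$, the module $M$ is generated by $z^{2L}\cR^D$ and the differences $x'-x$ with $x'\in\cY$. The form $\ell_x$ maps the former into $z^{2L}\cR\subset z^\beta\cR$. It maps the latter into $z^\beta\cR$ by the first identity in (\ref{tan}). This proves (1).

If (2) fails, the second identity in (\ref{tan}) gives $B(x-x',M)\subset z^{\beta+1}\cR$ for all $x,x'\in\cY$. Also $B(z^{2L}\cR^D,M)\subset z^{2L}\cR\subset z^{\beta+1}\cR$. Therefore $B(M,M)\subset z^{\beta+1}\cR$, contrary to the definition of $\beta$.
\end{proof}

Thus the constant terms of the tangent forms distinguish two points in every cluster. A point may lie in many clusters, but Fact \ref{nak} allows us to handle all of them with $D$ constant terms.

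\begin{theorem}\label{label}
The set $\cZ$ can be partitioned into at most $\big(2DW(5N)^{2d^2}\big)^D$ sets, none of which contains a cluster.
\end{theorem}
\begin{proof}
By Lemma \ref{adm}, the clusters in $\cZ$ give at most $W$ distinct modules $M$. For each such $M$, fix one cluster that gives it. By Fact \ref{nak}, choose at most $D$ generators of $M$ among the differences of this cluster and the vectors $z^{2L}e_0,\dots,z^{2L}e_{D-1}$. Dividing them by $z^{\beta(M)}$ gives a generating set $\Sigma(M)$ of $\widehat M$. The union $\Sigma$ of all the sets $\Sigma(M)$ has at most $DW$ elements.

For $x\in\cZ$, let $G_x$ be the $\cR$-module generated by the sets $\Sigma(M(\cY))$, where $\cY$ runs over the clusters with $x\in\cY\subset\cZ$. By Lemma \ref{sep}(1), $\ell_x(G_x)\subset\cR$. By Fact \ref{nak}, choose generators $g_1,\dots,g_k\in\Sigma$ of $G_x$ with $0\le k\le D$. Define the \emph{label} of $x$ to be the list of pairs
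\[
\big(g_j,\ \text{the constant term of }\ell_x(g_j)\big),\qquad1\le j\le k.
\]

Suppose that all points of a cluster $\cY\subset\cZ$ have the same label. For $x,x'\in\cY$, the form $\ell_x-\ell_{x'}$ maps each $g_j$, and hence all of $G_x$, into $z\cR$. Since $G_x$ contains $\widehat M$ for $M=M(\cY)$, this contradicts Lemma \ref{sep}(2). So no set of points with a common label contains a cluster.

It remains to count the labels. Fix $g=z^{-\beta}y\in\Sigma$, where $y$ is the chosen generator. Its components $y_1,\dots,y_d$ lie in $\G[z]$ and have norm at most $2\sqrt N$. As $B$ does not involve the last coordinate, the constant term of $\ell_x(g)$ is determined by $g$ and the coefficients of $z^\beta$ in the $d^2$ products $x_ay_b$ with $1\le a,b\le d$. These are Gaussian integers, of modulus at most $2N$ by the Cauchy--Schwarz inequality. Hence the constant term takes at most $(5N)^{2d^2}$ values as $x$ varies. There are at most $DW(5N)^{2d^2}$ possible pairs, and a label is a list of at most $D$ pairs.
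\end{proof}

\subsection{Proof of Theorem \ref{quad}}

Apply Theorem \ref{free} with $E=2N$ to each set in Theorem \ref{label}, and bound $W$ by Theorem \ref{count}. Since $8\eta^2N/n=8\nu$, we obtain
\begin{equation}\label{total}
\begin{split}
\log|\cX|\le{}&4n\psi(8\nu)+D(2D+2)\,n\,\psi(T/n)\\
&+O\big(D^2\log(2L+1)+D^3\log(5N)\big).
\end{split}
\end{equation}
We show that each term is $O(n\psi(\nu))$, which suffices because $n\le4dL$. For the first term this follows from (\ref{psi}).

The definition of $\sigma$ gives $\sigma^{-D}\le N$ and $\eps\sigma^{-D}\le\sigma$. By (\ref{par}), $\rho^2\sigma^{-D}\le2D\sigma N$, and so
\[
\frac Tn=\frac{4\rho^2(2\sigma)^{-D}}{2DL}\le2^{2-D}\nu .
\]
As $D\ge2$, (\ref{psi}) gives $\psi(T/n)\le D\,2^{2-D}\psi(\nu)$. The factor $D^2(2D+2)2^{2-D}$ is bounded, so the second term is $O(n\psi(\nu))$.

Finally, $N\ge\sigma^{-D}\ge(2D)^D$, so $D\le\log N$. Also $\sigma N\ge N^{1-1/D}\ge\sqrt N$. With $b=\log(e+eL/\sqrt N)\ge1$, we have
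\[
L\psi(\nu)\ge L\psi(\sqrt N/L)=b\sqrt N,\qquad\log(2L+1)\le b+\log\sqrt N .
\]
The last term in (\ref{total}) is therefore $O(b(\log N)^4)=O(L\psi(\nu))$. This completes the proof. \hfill$\square$

\subsection{Proofs of Theorems \ref{main1} and \ref{main2}}

We begin with Theorem \ref{main2}. Take $d=2r$ and $Q(x)=\sum_{j=1}^rx_jx_{r+j}$, and represent $\bm F$ by
\[
x=(F_1,\dots,F_r,F_1^*,\dots,F_r^*),\qquad\|x\|^2\le2N .
\]
Let $x,x'$ represent distinct tuples $\bm F,\bm F'$ counted in the theorem. The map $F\mapsto F^*$ is additive, so by (\ref{gen}) the coefficient of $z^{L-1}$ in $Q(x-x')$ is $\|\bm F-\bm F'\|^2>0$. Also $Q(x)-Q(x')\in\G[z]$, and the triangle inequality gives $\|Q(x)-Q(x')\|^2\le\eps(2N)^2$. Theorem \ref{quad}, with $2N$ in place of $N$, and (\ref{psi}) now give Theorem \ref{main2}.

For Theorem \ref{main1}(a), put $N=4^qrL$. The correlation of a complementary set is determined by its energy, which is an integer in $[0,N]$. Apply Theorem \ref{main2} with $\eps=0$ to each value. The additional term $\log(N+1)$ is absorbed, because $L\psi(N^{2r/(2r+1)}/L)\ge N^{2/3}$.

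For Theorem \ref{main1}(b), let $\cA=\{\alpha_1,\dots,\alpha_h\}$. Write $F_j=\sum_s\alpha_sI_{j,s}$, where the $0/1$ sequence $I_{j,s}$ marks the positions of $\alpha_s$ in $F_j$. Represent $\bm F$ by the vector $x$ of all $I_{j,s}$ and $I_{j,s}^*$. Then $d=2hr$ and $\|x\|^2=2rL$. For an $h\times h$ matrix $P$, define
\begin{equation}\label{QP}
Q_P(x)=\sum_{j=1}^r\sum_{s,t=1}^hP_{st}I_{j,s}I_{j,t}^* .
\end{equation}
The coefficient of $z^{L-1}$ in $Q_P(x-x')$ is a sum over the entries at which $\bm F$ and $\bm F'$ differ. An entry with the symbols $\alpha_s$ and $\alpha_t$ contributes
\begin{equation}\label{contr}
P_{ss}+P_{tt}-P_{st}-P_{ts}.
\end{equation}
For $P^\circ=(\alpha_s\overline{\alpha_t})$, we have $Q_{P^\circ}(x)=\sum_jF_jF_j^*$, and (\ref{contr}) equals $|\alpha_s-\alpha_t|^2>0$. Thus the complementary sets of a fixed energy satisfy (Q1), and they satisfy (Q2) with $\eps=0$. By Theorem \ref{quad} and (\ref{psi}), their number is at most
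\[
\exp\big(O\big(hrL\,\psi(2rL^{-1/(2hr+1)})\big)\big)\le\exp\big(O\big(hr^2L\,\psi(L^{-1/(2hr+1)})\big)\big).
\]
The energy is determined by the symbol counts, so it takes at most $(rL+1)^h$ values. The term $h\log(rL+1)=O(hrL^{2/3})$ is again absorbed. \hfill$\square$

\section{Concluding Remarks}

We have shown that complementary sets of bounded size over a fixed constellation are subexponential in number. The vanishing rate of the codes of Davis and Jedwab and of their successors is therefore a consequence of complementarity itself. In particular, the new PU matrices over QAM sought in \cite{WXG} may enlarge the known families, but for fixed $q$ they cannot give a rate above $O_q(L^{-1/5}\log L)$. By Corollary \ref{rate} and Proposition \ref{near}, in any family of codes of positive rate over a fixed constellation, almost no word lies in a complementary or near-complementary set of bounded size over that constellation.

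Our bounds are asymptotic, and we make no claim about the short lengths at which Golay codes are used in practice. Three questions remain open. The first is the true number of GCPs over a fixed constellation, since the gap in Table \ref{tab} is still large. The second is whether a positive rate over a fixed constellation requires sets of size $\Omega(\log L)$; by Proposition \ref{sharp}, a proof would have to use more than the hypotheses of Theorem \ref{main2}. The third is the best exponent of $\eps$ in Proposition \ref{flat}.

\appendix
\section{Proof of Theorem \ref{main3}}

We keep the representation of $\bm F$ and the forms (\ref{QP}) from Subsection 7.3, with $d=2hr$ and $N=2rL$. Constants may depend on $\cA$ and $r$. The values of $Q_{P^\circ}$ need not have Gaussian integer coefficients, so we approximate a multiple of $P^\circ$ by a matrix over $\G$.

Replacing $\eps$ by $\eps+1/L$, we may assume $\eps\ge1/L$. Put $U=\lfloor\eps^{-1/(4h^2+1)}\rfloor$, so that $U\le L$. We may also assume
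\[
U\min_{s\ne t}|\alpha_s-\alpha_t|^2>8,
\]
since otherwise $\eps$ is bounded below and the trivial bound $h^{rL}$ suffices. Apply Dirichlet's simultaneous approximation theorem to the $2h^2$ real and imaginary parts of the entries of $P^\circ$. It gives an integer $1\le k\le U^{2h^2}$ and a matrix $P$ over $\G$ with
\[
|P_{st}-kP^\circ_{st}|\le2/U\qquad\text{for all }s,t .
\]
For $s\neq t$, the real part of (\ref{contr}) is at least $k|\alpha_s-\alpha_t|^2-8/U>0$. Hence $Q_P$ satisfies (Q1). Its values lie in $\G[z]$.

To control the approximation error, we divide the tuples into classes. For each component $x_a$ of $x$ and each $8L$-th root of unity $\omega$, round the real and imaginary parts of $x_a(\omega)/\sqrt{UL}$ toward zero. This gives a vector $w\in\G^{8dL}$. By the discrete Parseval identity, $\|w\|^2\le8\|x\|^2/U\le8dL/U$. Put tuples with the same $w$ in one class. By Lemma \ref{ball}, there are at most $\exp(O(L\psi(1/U)))$ classes.

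Let $x,x'$ be in the same class. Then $|x_a(\omega)-x_a'(\omega)|\le3\sqrt{UL}$ for all $a$ and $\omega$. Bernstein's inequality states that a polynomial $f$ of degree less than $L$ satisfies $\max|df/dz|\le L\max|f|$ on the unit circle. Every point of the circle is within arc length $\pi/(8L)$ of some $\omega$, so $\max|f|\le2\max_\omega|f(\omega)|$. Thus $|x_a-x_a'|\le6\sqrt{UL}$ on the whole circle. Each component has norm at most $\sqrt L$, so Parseval's identity gives
\[
\|x_ax_b-x_a'x_b'\|\le\|(x_a-x_a')x_b\|+\|x_a'(x_b-x_b')\|\le12L\sqrt U .
\]
The hypothesis of the theorem gives $\|Q_{P^\circ}(x)-Q_{P^\circ}(x')\|\le2L\sqrt\eps$, and $k^2\eps\le U^{4h^2}\eps\le1/U$. Therefore
\[
\|Q_P(x)-Q_P(x')\|\le2kL\sqrt\eps+rh^2\cdot\frac2U\cdot12L\sqrt U\le\frac{(2+24rh^2)L}{\sqrt U}.
\]
So each class satisfies (Q2) with $O(1/U)$ in place of $\eps$. Since $U\le N$, Theorem \ref{quad} applies with $\sigma=O(U^{-1/(d+2)})$. Summing over the classes, the number of tuples is at most
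\[
\exp\big(O\big(L\psi(U^{-1/(d+2)})\big)\big)\le\exp\big(O(LU^{-1/(d+3)})\big)\le\exp\big(O(L\eps^\delta)\big).
\]
This completes the proof. \hfill$\square$

\end{document}
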